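\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\pl}{\mathcal{L}}
\newcommand{\ps}{\mathcal{S}}
\newcommand{\ii}{\mathcal{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\gp}{gp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Pure irreducibles and factorization relations]{Pure irreducibles and factorization relations in \\ integral domains and semidomains}
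\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-prime irreducible is called purely long (resp., purely short) if it can only occur on the strictly longer (resp., shorter) side of an irredundant factorization relation. Chapman, Coykendall, Gotti, and Smith proved that the two kinds cannot coexist in an atomic domain. We first show that an atomic domain has at most one pure irreducible altogether, which is best possible. Then, for an arbitrary finite set $F$ of irreducibles of an arbitrary atomic domain, we determine all the linear equations satisfied by the multiplicities of the members of $F$ in factorization relations: a basis consists of one equation for each nonzero prime ideal all of whose irreducibles lie in $F$. Finally, we prove that every reduced cancellative commutative monoid is the reduced multiplicative monoid of a semidomain. Thus, a semidomain can have any finite numbers of purely long and purely short irreducibles, and it can be length-factorial without being factorial, contrary to a published result.
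\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An atomic monoid is length-factorial if each factorization of a given element is determined by its length. Coykendall and Smith~\cite{CS11} introduced this property and proved that the only integral domains having it are the unique factorization domains; a recent proof can be found in~\cite{CC25}. Chapman, Coykendall, Gotti, and Smith~\cite{CCGS21} explained this phenomenon through the sets $\pl(M)$ and $\ps(M)$ of purely long and purely short irreducibles of an atomic monoid~$M$. They showed that both sets are finite, and that both are nonempty when $M$ is length-factorial but not factorial. Their main theorem \cite[Theorem~6.4]{CCGS21} states that one of the sets $\pl(R)$ and $\ps(R)$ is empty for every atomic domain $R$. Afterwards, Geroldinger and Zhong~\cite{GZ21} classified the length-factorial Krull monoids and extended the Coykendall--Smith theorem to additively regular Krull rings, while Bu, Vulakh, and Zhao~\cite{BVZ23} stated an extension of \cite[Theorem~6.4]{CCGS21} to semidomains.
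\smallskip

These results do not bound the number of pure irreducibles of a domain. Here we find the optimal bound, and we answer a more general question. Two pure irreducibles would occur with proportional multiplicities in all factorization relations. One may ask, then, which linear equations can tie together the multiplicities of finitely many irreducibles of an atomic domain. We determine all of them, with no hypothesis on the domain other than atomicity.
\smallskip

In Section~\ref{sec:pure}, we prove that $|\pl(R)| + |\ps(R)| \le 1$ for every atomic domain $R$ (Theorem~\ref{thm:one}). The proof is short once purity is expressed in terms of weights, that is, homomorphisms into an abelian group that vanish on the units. We also determine the possible values of the natural numerical invariant of a pure irreducible.
\smallskip

Section~\ref{sec:weights} contains our main structural result (Theorem~\ref{thm:structure}). It states that a weight on an atomic domain vanishing on all but finitely many irreducibles splits into local pieces attached to height-one prime ideals. When the group of values is torsion-free, each piece is a multiple of a discrete valuation, and the corresponding prime ideal contains only finitely many irreducibles. The closest earlier work concerns domains with finitely many irreducibles, studied by Cohen and Kaplansky~\cite{CK46} and by Anderson and Mott~\cite{AM92}, and domains with finitely many non-prime irreducibles, studied by Anderson, Anderson, and Zafrullah~\cite{AAZ92}. The local rings in our theorem are the ones found in those papers. The difference is that here the finiteness of a set of irreducibles is a conclusion, drawn from the existence of a single homomorphism.
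\smallskip

In Section~\ref{sec:relations}, we return to factorization relations. For a finite set $F$ of irreducibles, we prove that the vectors of signed multiplicities with which $F$ occurs in relations form a group of rank $|F| - s$, where $s$ counts the nonzero prime ideals all of whose irreducibles lie in $F$ (Theorem~\ref{thm:rank}). If the domain is integrally closed or has no finite residue field, then the multiplicities of finitely many non-prime irreducibles can be prescribed at will. We also show that, in any atomic domain with a pure irreducible~$a$, a finite set of irreducibles meeting every unbalanced relation must contain $a$ (Corollary~\ref{cor:avoid}).
\smallskip

In Section~\ref{sec:semidomains}, we ask whether subtraction is needed. We realize every reduced monoid as the reduced multiplicative monoid of a semidomain (Theorem~\ref{thm:realization}), which disproves \cite[Theorem~5.3 and Corollary~5.4]{BVZ23}. On the positive side, our bound holds for semidomains whose principal ideals are subtractive and for additively regular rings. The latter statement removes the Krull hypothesis from \cite[Corollary~1.4(1)]{GZ21}.

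\bigskip
\section{Fundamentals}
\label{sec:fundamentals}

\subsection{General Notation}

We write $\nn$ and $\nn_0$ for the positive and the nonnegative integers. Monoids are commutative, cancellative, and written multiplicatively. For a monoid $M$, the symbols $M^\times$, $M_\red = M/M^\times$, and $\gp(M)$ stand for its group of units, its reduced monoid, and its Grothendieck group. Irreducibles are always counted up to associates, and we do not distinguish an irreducible of~$M$ from its class in $M_\red$. Factorization notions for an integral domain $R$ refer to the monoid $R^\bullet = R \setminus \{0\}$. We abbreviate ``rank-one discrete valuation ring'' as DVR.

\subsection{Factorizations}

Let $M$ be an atomic monoid, and let $\ii$ be the set of irreducibles of $M_\red$. A \emph{factorization} is an element $z$ of the free commutative monoid on $\ii$, and $|z|$ denotes its length. A \emph{(factorization) relation} is a pair $(z,z')$ of factorizations with the same product in $M_\red$. It is \emph{irredundant} if $z$ and $z'$ share no irreducible, and it is \emph{balanced} if $|z| = |z'|$.

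The \emph{difference} of $(z,z')$ is the vector $\rho \in \zz^{(\ii)}$ whose coordinate $\rho_a$ is the multiplicity of $a$ in $z$ minus that in $z'$. We set $\sigma(\rho) := \sum_a \rho_a = |z| - |z'|$. The differences form the group
\[
	\Lambda(M) := \ker\big(\zz^{(\ii)} \to \gp(M_\red)\big),
\]
and each element of $\Lambda(M)$ is the difference of exactly one irredundant relation. An irreducible $a$ is prime if and only if $\rho_a = 0$ for all $\rho \in \Lambda(M)$.

\begin{definition}
	A non-prime irreducible $a$ is \emph{purely long} (resp., \emph{purely short}) if $|z| > |z'|$ (resp., $|z| < |z'|$) for every irredundant relation $(z,z')$ such that $a$ appears in $z$. In either case, $a$ is \emph{pure}.\footnote{This is the wording of~\cite{BVZ23}. In \cite[Definition~4.1]{CCGS21} only unbalanced relations are tested, it being understood that $a$ appears in one of them. The two versions agree by \cite[Proposition~4.3]{CCGS21}.}
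\end{definition}

\subsection{Weights}

Let $G$ be an additive abelian group. A \emph{weight} on $M$ is a homomorphism $v \colon M \to G$ vanishing on $M^\times$, and its \emph{support} is $\supp v := \{a \in \ii : v(a) \neq 0\}$. A function $v \colon \ii \to G$ extends to a weight if and only if $\sum_a \rho_a v(a) = 0$ for all $\rho \in \Lambda(M)$. We will constantly use that an element $x$ with $v(x) \neq 0$ is divisible by a member of $\supp v$.

The following reformulation of \cite[Proposition~4.3]{CCGS21} is in the spirit of the length functions that Zaks~\cite{aZ80} used to study half-factoriality.

\begin{prop} \label{prop:lambda}
	A non-prime irreducible $a$ of an atomic monoid $M$ is purely long (resp., purely short) if and only if there is a weight $\lambda_a \colon M \to \qq$ such that $\lambda_a(b) = 1$ for all $b \in \ii \setminus \{a\}$ and $\lambda_a(a) < 1$ (resp., $\lambda_a(a) > 1$). Such a weight is unique.
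\end{prop}

\begin{proof}
	Fix $\rho \in \Lambda(M)$ with $\rho_a > 0$. The function taking the value $1-c$ at $a$ and the value $1$ elsewhere on $\ii$ extends to a weight if and only if $\sigma(\tau) = c\tau_a$ for all $\tau \in \Lambda(M)$. This gives the reverse implication and the uniqueness. Now suppose that $a$ is pure. If $\tau \in \Lambda(M)$ and $\tau_a = 0$, then the sign of $\sigma(\rho + k\tau)$ is the same for all $k \in \zz$, and so $\sigma(\tau) = 0$. For arbitrary $\tau \in \Lambda(M)$, we apply this to $\rho_a \tau - \tau_a \rho$ and obtain $\sigma(\tau) = c \tau_a$ with $c = \sigma(\rho)/\rho_a$. Here $c > 0$ if $a$ is purely long, and $c < 0$ if $a$ is purely short.
\end{proof}

\subsection{Covering Lemmas}

We need two classical results. The first is due to B.~H.~Neumann~\cite{bN54}, and the second is Davis's form of prime avoidance \cite[Theorem~124]{iK74}.

\begin{lemma} \label{lem:Neumann}
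	If a group is the union of finitely many cosets of subgroups, then it is already the union of those among these cosets whose subgroups have finite index.
\end{lemma}

\begin{lemma} \label{lem:Davis}
	Let $x$ be an element and $I$ an ideal of a commutative ring $R$, and let $Q_1, \dots, Q_r$ be prime ideals. If $xR + I \not\subseteq Q_1 \cup \dots \cup Q_r$, then $x + I \not\subseteq Q_1 \cup \dots \cup Q_r$.
\end{lemma}

\bigskip
\section{The Number of Pure Irreducibles of an Integral Domain}
\label{sec:pure}

\subsection{The Optimal Bound}

We begin with the sharp form of \cite[Theorem~6.4]{CCGS21}. As in the proof of that theorem, we perturb one factor of a relation additively.

\begin{theorem} \label{thm:one}
	If $R$ is an atomic domain, then $|\pl(R)| + |\ps(R)| \le 1$.
\end{theorem}

\begin{proof}
	The sets $\pl(R)$ and $\ps(R)$ are disjoint, so suppose that $a$ and $b$ are distinct pure irreducibles. The weight $\lambda_a - \lambda_b$ has support $\{a,b\}$. Choose $v = \pm(\lambda_a - \lambda_b)$ so that $v(a) > 0$.

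	Since $a$ is not prime, there are $x,y \in R^\bullet$ with $a \mid xy$, $a \nmid x$, and $a \nmid y$. If $b \mid x$, then $x + a$ is divisible by neither $a$ nor $b$, and we replace $x$ by $x+a$. We treat $y$ in the same way. Now $xy = az$ for some $z \in R^\bullet$, and neither $x$ nor $y$ is divisible by $a$ or by $b$. Hence $v(x) = v(y) = 0$ and $v(z) = -v(a) < 0$. This forces $v(b) < 0$, and it follows that every element of negative weight is divisible by $b$. In particular, $b \mid z$.

	As $a \nmid x+a$, the element $x+a$ is nonzero and $v(x+a) \le 0$. The equality
	\[
		(x+a)y = a(z+y)
	\]
	then gives $v(z+y) \le -v(a) < 0$. Thus, $b$ divides both $z$ and $z+y$, which contradicts that $b \nmid y$.
\end{proof}

\subsection{Examples of Dedekind Domains}

The bound is attained, with either kind of pure irreducible, in \cite[Examples~6.2 and~6.3]{CCGS21}, where $\lambda_a(a)$ equals $2$ and $0$, respectively. Varying those examples yields all the possible values of this invariant.

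\begin{prop}
	If $a$ is a pure irreducible of an atomic domain, then $\lambda_a(a) \in \zz \setminus \{1\}$. Each element of $\zz \setminus \{1\}$ arises in this way from a Dedekind domain.
\end{prop}

\begin{proof}
	Write $xy = az$ with $a \nmid x$ and $a \nmid y$. After replacing $(x,z)$ by $(x+a,z+y)$ if necessary, we also have $a \nmid z$. Then $\lambda_a(a) = \lambda_a(x) + \lambda_a(y) - \lambda_a(z)$ is an integer.

	For the second statement, we use the following case of \cite[Theorem~8]{GHS96}. Let $B$ and $C$ be disjoint finite subsets of a cyclic group such that $C$ generates the group as a monoid. Then there is a Dedekind domain with this class group in which each class of $B$ contains exactly one maximal ideal, each class of $C$ contains infinitely many, and no other nonzero class contains any. Assigning rational numbers to the maximal ideals defines a weight; we assign $1$ to any principal maximal ideal.

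	For $k \ge 3$, take the group $\zz/k\zz$ with $B = \{1\}$ and $C = \{-1\}$. Assign $(k-1)/k$ to the maximal ideal $P$ in the class $1$, and assign $1/k$ to those in the class $-1$. The non-prime irreducibles generate the ideals $P^k$, $PQ$, and $Q_1 \cdots Q_k$, where $Q$ and the $Q_i$ are in the class $-1$. The first has weight $k-1$, and all the others have weight $1$.

	For $k \ge 2$, take the group $\zz$ with $B = \{\pm k\}$ and $C = \{\pm 1\}$. Assign $1 - k/2$ to the two maximal ideals $P$ and $P'$ with classes in $B$, and assign $1/2$ to those with classes in $C$. The minimal zero-sum sequences over $B \cup C$ are $(k,-k)$, $(1,-1)$, $(k,-1,\dots,-1)$, and $(-k,1,\dots,1)$. So the generator of $PP'$ has weight $2-k$, and all other irreducibles have weight $1$. In both constructions, Proposition~\ref{prop:lambda} applies.
\end{proof}

\bigskip
\section{Weights with Finite Support}
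\label{sec:weights}

The proof of Theorem~\ref{thm:one} rules out certain weights supported on two irreducibles. In this section, we describe the weights supported on any finite set. Throughout, $R$ is an atomic domain with quotient field $K$. For a prime ideal $P$, we let $V_P$ be the integral closure of $R_P$ in $K$. When $V_P$ is a DVR, we let $w_P \colon K^\times \to \zz$ be its normalized valuation. In this case, $w_P$ restricts to a weight on $R^\bullet$ whose support is the set of irreducibles in $P$.

\begin{theorem} \label{thm:structure}
	Let $R$ be an atomic domain, let $G$ be an abelian group, and let $v \colon R^\bullet \to G$ be a weight with finite support. Then $\sqrt{aR}$ is a height-one prime ideal for every $a \in \supp v$. For each prime ideal $P$ obtained in this way, the following statements hold.
	\begin{enumerate}
		\item There is a weight $v_P$ that agrees with $v$ on the irreducibles in $P$ and vanishes on all other irreducibles. Consequently, $v = \sum_P v_P$.
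		\smallskip

		\item The ring $V_P$ is a DVR and a finitely generated $R_P$-module, and $V_P^\times/R_P^\times$ is finite.
		\smallskip

		\item One of the following alternatives holds:
		\begin{enumerate}
			\item[(I)] $R/P$ is finite and $R_P$ is Noetherian;
			\item[(II)] $R/P$ is infinite, $R_P = V_P$, every irreducible in $P$ belongs to $\supp v$ and generates $PR_P$, and $P/cR$ is finite for some irreducible $c \in P$.
		\end{enumerate}
		\smallskip

		\item If $G$ is torsion-free, then $v_P = w_P \cdot g$ for some nonzero $g \in G$. In particular, every irreducible in $P$ belongs to $\supp v$.
	\end{enumerate}
\end{theorem}

We first split off the part of $v$ belonging to one radical. Then we treat separately the cases where the corresponding quotient of $R$ is finite and infinite.

\subsection{Isolating One Radical}

Assume that $v \neq 0$. Let $P$ be maximal among the ideals $\sqrt{aR}$ with $a \in \supp v$; we do not yet know that $P$ is prime. Let $F = \{a_1, \dots, a_n\}$ be the set of those $a \in \supp v$ with $\sqrt{aR} = P$, and set
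\[
	\alpha := a_1 \cdots a_n, \qquad T := R \setminus \bigcup_{i=1}^n a_iR, \qquad \text{and} \qquad N := \bigcap_{k \in \nn} \alpha^k R.
\]
Then $\sqrt{\alpha R} = P$ and $T + \alpha R \subseteq T$. By a \emph{monomial} we mean a possibly empty product of the $a_i$, with repetitions allowed. Fix $e \in \nn$ such that $\alpha \mid a_i^e$ for all $i$, and set $h := ne$. Every monomial with at least $hk$ factors is divisible by $\alpha^k$. Hence, by dividing by the $a_i$ for as long as possible, we can write each $x \in R \setminus \alpha^k R$ as $x = mt$, where $t \in T$ and $m$ is a monomial with fewer than $hk$ factors. Because $m \mid \alpha^{hk}$,
\begin{equation} \label{eq:neighborhood}
	x + \alpha^{hk+1}R \subseteq m(t + \alpha R) \subseteq mT.
\end{equation}
On the other hand, $N \subseteq m \alpha R$ for every monomial $m$, and so $N \cap mT = \emptyset$. Thus, $R \setminus N$ is the union of the sets $mT$.

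\begin{lemma} \label{lem:isolate}
	With this notation, the following statements hold.
	\begin{enumerate}
		\item If $k \in \nn$ and $x,y \in R \setminus \alpha^k R$, then $xy \notin \alpha^{2hk+3}R$.
		\item $N = \{0\}$.
		\item There is a weight $u \colon R^\bullet \to G$ that agrees with $v$ on $F$ and vanishes on $T$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	For each $b \in (\supp v) \setminus F$, the maximality of $P$ gives $\alpha \notin \sqrt{bR}$, so there is a prime ideal $Q_b$ containing $b$ but not $\alpha$. The set $W := R^\bullet \setminus \bigcup_b Q_b$ is closed under products and divisors. By Lemma~\ref{lem:Davis}, applied to the $Q_b$ and the zero ideal, $W$ meets every coset $x + \alpha^k R$. No member of $\supp v$ divides an element of $W \cap T$, and so $v$ vanishes on $W \cap T$.

	Let $x = mt$, where $m$ is a monomial and $t \in T$. For large $k$, each $x' \in W \cap (x + \alpha^k R)$ has the form $mt'$ with $t' \in W \cap T$, whence $v(x') = v(m)$. Therefore $u(x) := v(m)$ depends only on $x$, and this defines a function $u \colon R \setminus N \to G$. If $x' \in W \cap (x + \alpha^k R)$ and $y' \in W \cap (y + \alpha^k R)$, then $x'y' \in W \cap (xy + \alpha^k R)$. Taking $k$ large, we obtain that
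	\begin{equation} \label{eq:partial}
		u(xy) = u(x) + u(y) \quad \text{whenever } xy \notin N.
	\end{equation}

	(1) Set $j := hk+1$, and suppose that $xy \in \alpha^{2j+1}R$. By~\eqref{eq:neighborhood}, there are monomials $m$ and $m'$ with $x + \alpha^j R \subseteq mT$ and $y + \alpha^j R \subseteq m'T$. Let $c$ be either of the monomials $\alpha^j$ and $\alpha^j a_1$. Both $c$ and $xy/c$ belong to $\alpha^j R$. Hence $x + c \in mT$ and
	\[
		(x+c)\,y = c \Big( y + \frac{xy}{c} \Big) \in cm'T.
	\]
	In particular, this product is not in $N$, and~\eqref{eq:partial} gives $v(m) + v(m') = v(c) + v(m')$. So $v(c) = v(m)$ for both choices of $c$. This contradicts that $v(a_1) \neq 0$.
	\smallskip

	(2) By part~(1), the ideal $N$ is prime. If it were nonzero, then it would contain an irreducible because $R$ is atomic. However, no irreducible is divisible by $\alpha^2$.
	\smallskip

	(3) This follows from part~(2), equation~\eqref{eq:partial}, and the inclusion $R^\times \subseteq T$.
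\end{proof}

Every irreducible outside $F$ lies in $T$, and so $\supp u = F$. We extend $u$ to a homomorphism $K^\times \to G$.

\subsection{The Case of a Finite Quotient}

\begin{lemma} \label{lem:finite}
	If $R/\alpha R$ is finite, then $P$ is a height-one prime ideal satisfying statement~(2) and alternative~(I) of Theorem~\ref{thm:structure}.
\end{lemma}

\begin{proof}
	Let $\widehat{R}$ be the $\alpha$-adic completion of $R$, which contains $R$ by Lemma~\ref{lem:isolate}(2). Since $\alpha R$ is finitely generated and $R/\alpha R$ is Noetherian, $\widehat{R}$ is Noetherian and $\alpha$-adically complete, and $\widehat{R}/\alpha^k \widehat{R} = R/\alpha^k R$ for all $k$ \cite[Tags~05GG and~05GH]{Stacks}. Any two nonzero elements of $\widehat{R}$ lie outside $\alpha^k \widehat{R}$ for some $k$. Approximating them modulo $\alpha^{2hk+3}$ by elements of $R$, we see from Lemma~\ref{lem:isolate}(1) that their product is nonzero. Thus, $\widehat{R}$ is a domain.

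	Idempotents of the finite ring $R/\alpha R$ lift to $\widehat{R}$, so $R/\alpha R$ is local. Hence $P = \sqrt{\alpha R}$ is a finitely generated maximal ideal with finite residue field. Moreover, $\widehat{R}$ is local, and it has dimension one by the principal ideal theorem. If $x \in P$ is nonzero, then $\alpha^k \in x\widehat{R}$ for some $k$. It follows that $\alpha^k \in xR + \alpha^{k+1}R$, and so $\alpha^k \in xR_P$. Therefore every nonzero prime ideal inside $P$ contains $\alpha$, which means that $P$ has height one. Both prime ideals of $R_P$ are finitely generated, so $R_P$ is Noetherian by Cohen's theorem. Its completion is $\widehat{R}$.

	Since $\widehat{R}$ is reduced, $V_P$ is a finitely generated $R_P$-module \cite[Section~4.6]{HS06} and, therefore, a semilocal Dedekind domain. The ring $V_P \otimes_{R_P} \widehat{R}$ is the product of the completions of $V_P$ at its maximal ideals, and by flatness it embeds into the quotient field of $\widehat{R}$. Hence $V_P$ is a DVR, and its residue field is finite. Finally, $\alpha^k V_P \subseteq PR_P$ for some $k$, so $R_P^\times$ contains the finite-index subgroup $1 + \alpha^k V_P$ of $V_P^\times$.
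\end{proof}

\subsection{The Case of an Infinite Quotient}

Here we would like to choose elements outside finitely many cosets by using Lemma~\ref{lem:Neumann}, but some of the relevant ideals of $R$ may have finite index. We avoid this by passing to an overring. The ring $E'$ below is a variant of Matijevic's global transform~\cite{jM76}.

\begin{lemma} \label{lem:infinite}
	If $R/\alpha R$ is infinite, then $P$ is a prime ideal, $R_P$ is a DVR, and alternative~(II) of Theorem~\ref{thm:structure} holds.
\end{lemma}

\begin{proof}
	Because $\alpha \mid a_i^e$, each ring $R/a_iR$ is infinite. For a ring $E$ with $R \subseteq E \subseteq K$, set $T_E := E \setminus \bigcup_i a_iE$. Call $E$ \emph{admissible} if $\alpha \notin E^\times$ and $u$ vanishes on $T_E$. The ring $R$ is admissible, and so is the union of any nonempty chain of admissible rings. By Zorn's lemma, there is a maximal admissible ring $E$. No $a_i$ is a unit of $E$, and so $1 + \alpha E \subseteq T_E$. We divide the argument into four steps.
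	\smallskip

	STEP 1: \emph{Each $a_iE$ has infinite index in $E$.} Otherwise $E/\alpha^2E$ is finite, and so $I := \alpha^2 E \cap R$ has finite index in $R$. Since $a_1 + I \subseteq a_1(1 + \alpha E)$, the weight $u$ takes the nonzero value $u(a_1)$ on all of $a_1 + I$. Hence $a_1 + I \subseteq \bigcup_i a_iR$. By Lemma~\ref{lem:Neumann}, some $I \cap a_iR$ has finite index in $I$. Then $R/a_iR$ is finite, a contradiction.
	\smallskip

	STEP 2: \emph{For each $q \in K \setminus E$, the ideal $(E:q) := \{r \in E : rq \in E\}$ has infinite index in $E$.} Let $E'$ be the set of all $q \in K$ such that $(E:q)$ has finite index. For $q,q' \in E'$, the ideal $(E : q-q')$ contains $(E:q) \cap (E:q')$, while $(E:qq')$ contains the kernel of the map $(E:q) \to E/(E:q')$ induced by $r \mapsto rq$. Thus, $E'$ is a ring containing $E$. As $(E : \alpha^{-1}) = \alpha E$, Step~1 shows that $\alpha$ is not a unit of $E'$.

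	Take $q \in T_{E'}$. The ideal $(E:q)$ has finite index in $E$, whereas all the ideals $a_iE$ and $(E : q/a_i)$ have infinite index. By Lemma~\ref{lem:Neumann}, some $r \in (E:q)$ lies in none of the latter ideals. Then $r$ and $rq$ belong to $T_E$, and so $u(q) = 0$. Hence $E'$ is admissible, and $E' = E$ by maximality.
	\smallskip

	STEP 3: \emph{Some $b \in F$ is prime in $E$.} Choose $b_1, \dots, b_\ell \in F$ so that $b_1E, \dots, b_\ell E$ are the distinct maximal members of $\{a_1E, \dots, a_nE\}$, and set $b := b_1$. Then $T_E = E \setminus \bigcup_j b_jE$. Call a subset of $E$ \emph{thin} if it is covered by finitely many cosets of additive subgroups of infinite index. A finite union of thin sets is thin, and $E$ is not thin by Lemma~\ref{lem:Neumann}. For $d,f \in E$, set
	\[
		X(d,f) := \{r \in E : d + rf \notin T_E\} = \bigcup_{j=1}^\ell \, \{r \in E : d + rf \in b_jE\}.
	\]
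	The $j$-th set of this union is empty or a coset of $(E : f/b_j)$, so it is thin by Step~2 whenever $f \notin b_jE$. Therefore $X(d,f)$ is thin if $f \in T_E$. Also, $X(d,b)$ is thin if $d \notin bE$, because then the first set of the union is empty and $b \notin b_jE$ for $j \ge 2$.

	Suppose that $xy = bz$ for some $x,y \in E \setminus bE$ and $z \in E$. After replacing $(y,z)$ by $(y + rb, z + rx)$ for some $r \in E \setminus X(y,b)$, we can assume that $y \in T_E$. Now take $r \in E$ outside $X(x,b) \cup X(z,y)$. The elements $x + rb$, $y$, and $z + ry$ all lie in $T_E$, and
	\[
		(x + rb)\,y = b\,(z + ry).
	\]
	Thus, $u(b) = 0$, which contradicts that $b \in F$. Hence $b$ is prime in $E$. Since each $a_i$ has a power in $bR$, it follows that $F \subseteq bE$ and $T_E = E \setminus bE$.
	\smallskip

	STEP 4: \emph{Descent to $R$.} Consider the prime ideal $Q := bE \cap R$, the ideal $Q_2 := b^2E \cap R$, and the set $F_1 := F \setminus Q_2$, which contains $b$. Each $x \in Q \setminus Q_2$ lies in $bT_E$, so $u(x) = u(b) \neq 0$. Then $x$ is divisible in $R$ by a member of $F$, which must belong to $F_1$. That is,
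	\begin{equation} \label{eq:cover}
		Q = Q_2 \cup \bigcup_{a \in F_1} aR.
	\end{equation}
	As $Q \neq Q_2$, Lemma~\ref{lem:Neumann} yields $c \in F_1$ such that $Q/cR$ is finite. Since $R/cR$ is infinite, so is $R/Q$. The annihilator of the finite $R$-module $Q/cR$ has finite index in $R$, and so it contains an element $s_0 \notin Q$. For each $a \in F_1$, write $s_0 a = c s_a$ with $s_a \in R$. Because $b$ is prime in $E$, we have $s_0a \notin b^2E$, whence $s_a \notin Q$. Set $s := \prod_{a \in F_1} s_a$. Then $cs \in Q \setminus Q_2$, and every member of $F_1$ divides $cs$ in $R$.

	If $x \in Q_2$, then~\eqref{eq:cover} shows that some $a \in F_1$ divides $x + cs$, and so $a \mid x$. Therefore $Q = \bigcup_{a \in F_1} aR$. It follows that $F = F_1$ is the set of all irreducibles in $Q$, that $Q = P$, and that $T = R \setminus P$. The equalities $s_0 a = cs_a$ show that every $a \in F$ is associated to $c$ in $R_P$. Finally, each nonzero element of $R$ is a monomial times an element of $T$, so it is associated in $R_P$ to a power of $c$. Hence $R_P$ is a DVR with uniformizer $c$.
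\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
	We argue by induction on $|\supp v|$, the case $v = 0$ being trivial. Let $P$, $F$, and $u$ be as above. By Lemmas~\ref{lem:finite} and~\ref{lem:infinite}, the ideal $P$ is a height-one prime satisfying (2) and~(3). The weight $v - u$ has support $(\supp v) \setminus F$ and agrees with $v$ on all irreducibles outside $F$. By the induction hypothesis, the members of its support also have height-one prime radicals. So each member of $\supp v$ lies in exactly one height-one prime ideal. Hence we can take $v_P = u$, and statements (1)--(3) for the remaining prime ideals follow from those for $v-u$.

	To prove~(4), note that $v_P$ vanishes on $R \setminus P$, so its extension to $K^\times$ vanishes on $R_P^\times$. If $G$ is torsion-free, then this extension vanishes on $V_P^\times$ by~(2), and so it factors through $w_P$. As $v_P \neq 0$, we are done.
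\end{proof}

\bigskip
\section{Linear Constraints on Factorization Relations}
\label{sec:relations}

We continue to assume that $R$ is an atomic domain with quotient field $K$.

\subsection{Cohen--Kaplansky Primes}

Theorem~\ref{thm:structure} singles out the following ideals.

\begin{definition}
	A nonzero prime ideal of $R$ is a \emph{Cohen--Kaplansky prime} (or a \emph{CK prime}) if it contains only finitely many irreducibles.
\end{definition}

Nonzero principal prime ideals are CK primes. The localization at a CK prime has finitely many irreducibles, so its structure is known from \cite{CK46,AM92}. The next proposition gives the information we need in $R$ itself.

\begin{prop} \label{prop:CK}
	Let $P$ be a CK prime of $R$, and let $a_1, \dots, a_n$ be its irreducibles.
	\begin{enumerate}
		\item The ideal $P$ has height one, $V_P$ is a DVR, and $P = \sqrt{a_iR}$ for every $i$. In particular, distinct CK primes share no irreducible.
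		\item Any two of the $a_i$ have associated positive powers.
		\item If $P$ is not principal, then for each $i$ there is $j \neq i$ with $w_P(a_j) = w_P(a_i)$.
	\end{enumerate}
\end{prop}

\begin{proof}
	(1) The monoid $(R_P^\bullet)_\red$ is generated by the classes of the $a_i$. The group of all $\rho \in \zz^n$ with $\prod_i a_i^{\rho_i} \in R_P^\times$ contains no nonzero vector of $\nn_0^n$. By the theorem of the alternative for linear inequalities, this group is orthogonal to a vector of positive rationals. That vector defines a weight $R^\bullet \to (R_P^\bullet)_\red \to \qq$ with support $\{a_1, \dots, a_n\}$. By Theorem~\ref{thm:structure}, each $\sqrt{a_iR}$ is a height-one prime. Their union is $P$, so $P$ equals one of them by prime avoidance and, therefore, equals all of them. In particular, statements (2) and~(3) of Theorem~\ref{thm:structure} hold for $P$.
	\smallskip

	(2) We first show that any $t \in R \setminus P$ dividing a monomial $m$ in the $a_i$ is a unit. For $k \in \nn$, let $I_k$ be the ideal consisting of $0$ and all $x \in R^\bullet$ with $w_P(x) \ge k$. Each element of $R^\bullet$ is a monomial times an element of $R \setminus P$. Hence $I_k$ is generated by monomials, and finitely many suffice by Dickson's lemma. Since the $a_i$ have the same radical, $I_k \subseteq mR \subseteq tR$ for large $k$. As $w_P(t) = 0$, this gives $I_k = tI_k$. By the determinant trick, $(1-rt)I_k = 0$ for some $r \in R$, and so $t$ is a unit.

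	Consequently, the submonoid $H$ of $(R^\bullet)_\red$ generated by the $a_i$ is closed under divisors, and each $a_j$ divides in $H$ a power of each $a_i$. Let $\varphi \colon H \to \qq$ be a homomorphism. After subtracting a rational multiple of $w_P$, we can assume that $\varphi$ is nonnegative on all the $a_j$ and vanishes on one of them. The divisibility relations just mentioned then force $\varphi = 0$. Hence $\gp(H)$ has rank one, and so $a_i^{w_P(a_j)}/a_j^{w_P(a_i)}$ has finite order in $\gp(H)$.
	\smallskip

	(3) Since $P$ is not principal, $n \ge 2$. Under alternative~(II), every $a_i$ has valuation $1$, so assume alternative~(I). Then $P$ is maximal, each $a_iR$ is $P$-primary, and $a_iR_P \cap R = a_iR$. Thus, the ideals $a_iR_P$ are pairwise incomparable. Their union is $\mm := PR_P$. So they are the maximal members among the principal ideals contained in $\mm$, and $\mm$ is not principal.

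	As $R_P$ is a one-dimensional Noetherian local domain, there is $q \in K \setminus R_P$ with $q\mm \subseteq R_P$. Because $\mm$ is not principal, $q$ belongs to the ring $B := \{x \in K : x\mm \subseteq \mm\}$. We have $R_P \subseteq B \subseteq V_P$, and so $B$ is local. Hence one of $q$ and $1+q$ is a unit $\varepsilon$ of $B$. Since $\varepsilon \mm = \mm$, multiplication by $\varepsilon$ permutes the ideals $a_iR_P$. It fixes none of them because $\varepsilon \notin R_P$, and it preserves valuations because $\varepsilon \in V_P^\times$.
\end{proof}

\subsection{Multiplicities of Finitely Many Irreducibles}

For a finite set $F$ of irreducibles of $R$, let $\Lambda_F \subseteq \zz^F$ be the projection of $\Lambda(R^\bullet)$ onto the coordinates in $F$. Thus, $\rho \in \zz^F$ belongs to $\Lambda_F$ if and only if there is a relation $(z,z')$ in which each $a \in F$ appears $\rho_a$ more times in $z$ than in $z'$. Recall that $R$ is \emph{root-closed} if it contains every element of $K$ having a positive power in $R$; integrally closed domains are root-closed.

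\begin{theorem} \label{thm:rank}
	Let $F$ be a finite set of irreducibles of an atomic domain $R$, and let $P_1, \dots, P_s$ be the nonzero prime ideals all of whose irreducibles belong to $F$ (possibly $s = 0$).
	\begin{enumerate}
		\item The group $\Lambda_F$ has rank $|F| - s$, and it is a finite-index subgroup of
		\[
			\Big\{ \rho \in \zz^F : \sum_{a \in F} w_{P_j}(a) \rho_a = 0 \ \text{ for } 1 \le j \le s \Big\}.
		\]
		\item If $R$ is root-closed or $R/\mm$ is infinite for every maximal ideal $\mm$, then
		\[
			\Lambda_F = \{\rho \in \zz^F : \rho_a = 0 \text{ for every prime element } a \in F\}.
		\]
	\end{enumerate}
\end{theorem}

\begin{proof}
	The weights $R^\bullet \to G$ with support inside $F$ correspond to the homomorphisms $\zz^F/\Lambda_F \to G$.
	\smallskip

	(1) By Proposition~\ref{prop:CK}(1), the weights $w_{P_1}, \dots, w_{P_s}$ are defined, and their supports are disjoint nonempty subsets of $F$. By Theorem~\ref{thm:structure}, they span the space of $\qq$-valued weights with support inside $F$. Hence they give a basis of the space of linear forms on $\qq^F$ vanishing on $\Lambda_F$, and (1) follows.
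	\smallskip

	(2) Let $v \colon R^\bullet \to \zz^F/\Lambda_F$ be the weight corresponding to the identity map. For $a \in F$, the standard basis vector at $a$ belongs to $\Lambda_F$ if and only if $v(a) = 0$. So it suffices to show that each $a \in \supp v$ is prime. For this, it is enough that the prime ideal $P := \sqrt{aR}$ be principal.

	If all residue fields are infinite, then alternative~(II) holds and every finite $R$-module is zero. Hence $P = cR$.

	Suppose now that $R$ is root-closed. Under alternative~(II), $P$ is a CK prime. If $c$ and $d$ are irreducibles in $P$, then $c^i$ and $d^j$ are associates for some $i,j \in \nn$ by Proposition~\ref{prop:CK}(2), say with $i \le j$. Then $(c/d)^i \in R$, and so $d \mid c$. Thus, $P$ contains only one irreducible, and it is principal. Under alternative~(I), Theorem~\ref{thm:structure}(2) shows that every element of $V_P$ has a positive power in $R_P$. As $R_P$ is root-closed, $R_P = V_P$. Since $v_P$ vanishes on $R_P^\times$, we get $v_P = w_P \cdot g$ with $g \neq 0$. Take $x \in R$ with $w_P(x) = 1$. Then $v_P(x) \neq 0$, so some $c \in \supp v_P$ divides $x$, and $w_P(c) = 1$. The radical of $cR$ is the maximal ideal $P$, whence $cR = cR_P \cap R = P$.
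\end{proof}

A pure irreducible appears in every unbalanced relation by Proposition~\ref{prop:lambda}. Therefore Theorem~\ref{thm:one} is contained in the case $|F| = 1$ of the following corollary.

\begin{cor} \label{cor:avoid}
	Let $a$ be a pure irreducible of an atomic domain $R$. Then $a$ lies in no CK prime. Moreover, for every finite set $F$ of irreducibles with $a \notin F$, there is an unbalanced irredundant relation in which no member of $F$ appears.
\end{cor}

\begin{proof}
	Suppose that $a$ lies in a CK prime $P$. Since $a$ is not prime, $P$ is not principal. By Proposition~\ref{prop:CK}, there are an irreducible $b \neq a$ and $k \in \nn$ such that $a^k$ and $b^k$ are associates. This is a balanced irredundant relation involving $a$, a contradiction.

	Now Theorem~\ref{thm:rank}(1), applied to $F \cup \{a\}$, gives $\rho \in \Lambda(R^\bullet)$ with $\rho_a > 0$ and $\rho_b = 0$ for all $b \in F$. The irredundant relation with difference $\rho$ is unbalanced because $a$ is pure.
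\end{proof}

Both alternatives of Theorem~\ref{thm:structure} occur for non-principal prime ideals, and the index in Theorem~\ref{thm:rank}(1) can exceed $1$.

\begin{example}
	The irreducibles of $R = \ff_2 + X^2\ff_2[[X]]$ are $X^2$, $X^2 + X^3$, $X^3$, and $X^3 + X^4$. Its only nonzero prime ideal is a CK prime satisfying~(I). For $F = \{X^3, X^3 + X^4\}$ we have $s = 0$. However, the order of a power series modulo $2$ is a weight with support $F$, and so $\Lambda_F \neq \zz^F$.
\end{example}

\begin{example}
	Let $D = \ff_4[[X,Y]]$ and $R = \ff_2 + (X,Y)D$. The domain $R$ is atomic because its nonunits have positive order. The prime ideal $P = XD$ of $R$ is the union of the three ideals $\omega XR$ with $\omega \in \ff_4^\times$. Hence $P$ is a non-maximal CK prime with exactly three irreducibles, and it satisfies~(II).
\end{example}

\bigskip
\section{Pure Irreducibles in Semidomains and Rings}
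\label{sec:semidomains}

A \emph{semidomain} is a subset $S$ of an integral domain that contains $0$ and $1$ and is closed under addition and multiplication. It is \emph{positive} if it is isomorphic to a semidomain contained in $\rr_{\ge 0}$. Factorization notions for $S$ refer to the multiplicative monoid $S^\bullet = S \setminus \{0\}$.

\subsection{A Realization Theorem}

It is stated in \cite[Theorem~5.3 and Corollary~5.4]{BVZ23} that one of $\pl(S)$ and $\ps(S)$ is empty for every atomic semidomain $S$, and that every length-factorial semidomain is factorial. In fact, there is no restriction on the reduced monoid of a semidomain. Our construction combines Krull's construction of a valuation with prescribed value group and the fact, familiar from tropical geometry, that lowest terms never cancel in subtraction-free expressions.

\begin{theorem} \label{thm:realization}
	For every reduced monoid $M$, there is a semidomain $S$ such that $(S^\bullet)_\red \cong M$. If $M$ is countable, then $S$ can be chosen to be positive.
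\end{theorem}

\begin{proof}
	Take a free abelian group $\Gamma$ and a surjective homomorphism $\varphi \colon \Gamma \to \gp(M)$. Order $\Gamma$ lexicographically with respect to an ordered basis. The group ring $\zz[\Gamma]$ is a domain. For a nonzero $f \in \nn_0[\Gamma]$, let $\ord f \in \Gamma$ be the least exponent occurring in $f$. The fractions $f/g$ with $f,g \in \nn_0[\Gamma] \setminus \{0\}$ form a multiplicative group $\Pi$ that is closed under addition, and $\ord(f/g) := \ord f - \ord g$ defines a surjective homomorphism $\Pi \to \Gamma$. Since all coefficients are nonnegative,
	\[
		\ord(x+y) = \min\{\ord x, \ord y\} \quad \text{for all } x,y \in \Pi.
	\]
	Set $\psi := \varphi \circ \ord$ and $S := \{0\} \cup \psi^{-1}(M)$. Clearly, $S$ contains $1$ and is closed under multiplication. It is closed under addition because $\psi(x+y) \in \{\psi(x), \psi(y)\}$. As $M$ is reduced, the group of units of $S^\bullet$ is $\ker \psi$, and so $\psi$ induces an isomorphism $(S^\bullet)_\red \to M$.

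	If $M$ is countable, then we can take $\Gamma$ to be countable. Evaluating the basis monomials at algebraically independent positive reals embeds $S$ into $\rr_{\ge 0}$.
\end{proof}

\begin{example}
	For the numerical monoid $\langle 2,3 \rangle$, the construction gives
	\[
		S = \{0\} \cup \big\{ f/g : f,g \in \nn_0[X] \setminus \{0\} \text{ and } \ord f - \ord g \in \{0,2,3,4,\dots\} \big\}.
	\]
	The irreducibles of $S$ are $X^2$ and $X^3$. Up to order, its nontrivial irredundant relations are the powers of $(X^2)^3 = (X^3)^2$. Hence $S$ is length-factorial but not factorial, $X^2$ is purely long, and $X^3$ is purely short. Note that $X^2$ divides $X^2 + X^3$ in $S$, although it does not divide $X^3$. This locates the gap in the proof of \cite[Theorem~5.3]{BVZ23}, where an element dividing a sum and one of its summands is taken to divide the other summand.
\end{example}

\begin{cor}
	For every $(\ell,s) \in \nn_0^2$, there is an atomic positive semidomain $S$ with $|\pl(S)| = \ell$ and $|\ps(S)| = s$.
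\end{cor}

\begin{proof}
	For $\ell = s = 0$, take $S = \nn_0$. Otherwise, by Theorem~\ref{thm:realization}, it suffices to find a finitely generated reduced monoid with these invariants; for $\ell,s \ge 1$ this was done in~\cite[Section~3]{BVZ23}. Let $\Lambda$ be a subgroup of $2\zz^n$ orthogonal to a vector with positive entries, and let $M$ be the image of $\nn_0^n$ in $\zz^n/\Lambda$. Then $M$ is reduced. If $e_i$ is a standard basis vector and $x - e_i \in \Lambda$ with $x \in \nn_0^n$, then $x_i$ is odd, so $x - e_i \in \Lambda \cap \nn_0^n = \{0\}$. Hence the irreducibles of $M$ are the $n$ distinct images of the $e_i$, and $\Lambda(M) = \Lambda$.

	Now let $\Lambda$ be generated by the differences of the following relations on the indicated generators:
	\begin{align*}
		(a_1 \cdots a_\ell)^{2s+2} &= (b_1 \cdots b_s)^2 && \text{if } \ell, s \ge 1, \\
		(a_1 \cdots a_\ell)^4 &= c^2 = d^2 && \text{if } s = 0, \\
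		(b_1 \cdots b_s)^2 &= c^{2s+2} = d^{2s+2} && \text{if } \ell = 0.
	\end{align*}
	On $\Lambda$, the function $\sigma$ is a positive multiple of each $a_i$-coordinate and a negative multiple of each $b_j$-coordinate. So the $a_i$ are purely long and the $b_j$ are purely short. The irreducibles $c$ and $d$ appear in a balanced irredundant relation, and so they are not pure.
\end{proof}

\begin{remark}
	The classification in~\cite{GGP26} of the semidomains whose additive and multiplicative monoids are both length-factorial quotes \cite[Corollary~5.4]{BVZ23}, so that step needs a different justification. Our examples do not contradict the classification itself: they contain $1/2$ and, therefore, have no additive irreducibles.
\end{remark}

\subsection{Two Settings Where the Bound Persists}

A principal ideal $cS$ of a semidomain $S$ is \emph{subtractive} if, for all $x,y \in S$, the conditions $x \in cS$ and $x+y \in cS$ imply that $y \in cS$. A commutative ring $R$ is \emph{additively regular} if for each $q$ in its total quotient ring there is $r \in R$ such that $q + r$ is not a zero-divisor.

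\begin{prop}
	Let $M$ be either the multiplicative monoid of a semidomain whose principal ideals are subtractive or the monoid of non-zero-divisors of an additively regular ring. If $M$ is atomic, then $|\pl(M)| + |\ps(M)| \le 1$. In particular, $M$ is length-factorial if and only if it is factorial.
\end{prop}

\begin{proof}
	The proof of Theorem~\ref{thm:one} uses subtraction only to conclude that a divisor of a sum and of one summand divides the other summand. So it applies verbatim in the first case.

	In the second case, divisors in the ring $R$ of elements of $M$ belong to $M$. Given $a,b,x \in M$, additive regularity applied to $(x+a)/(ab)$ yields $r \in R$ with $x + a + rab \in M$. This element is congruent to $x+a$ modulo both $a$ and $b$, and we use it in place of $x+a$ throughout the proof of Theorem~\ref{thm:one} (and similarly for $y+a$). The displayed equality there becomes $(x + a + rab)y = a(z + y + rby)$. We obtain that $b$ divides both $z$ and $z + y + rby$, which gives the same contradiction.

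	The last statement follows because a length-factorial monoid that is not factorial has both a purely long and a purely short irreducible \cite[Corollary~4.6]{CCGS21}.
\end{proof}

\bigskip
\end{document}
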